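\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\title{\bf Global weak solutions for a body floating freely\\ on viscous shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:} We consider a rigid body floating on a fluid governed by the two-dimensional viscous shallow water equations with quadratic friction. The hull is a moving upper bound for the depth, and the pressure that enforces this bound drives the body. We prove that weak solutions exist globally in time for data of any size. No assumption is made on the contact line: the body may leave the water, fall back on it or hit the bottom, and dry regions are allowed. Over a flat bottom, and for a body light enough to float, we also prove that every weak solution approaches the hydrostatic states given by Archimedes' law. A body restricted to vertical motion returns to its unique equilibrium.}

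\section{Introduction}

The motion of floating bodies can be described at several levels. One may solve the free surface Euler or Navier--Stokes equations, linearize them about a state of rest as John did \cite{John}, or keep the nonlinearity and average over the depth. The last approach was developed by Lannes \cite{La}. It treats the hull as a constraint on the surface elevation, and the pressure on the hull as the corresponding Lagrange multiplier. Godlewski, Parisot, Sainte-Marie and Wahl \cite{GPSW1,GPSW2} wrote this model as a congested flow, in which the wetted region need not be tracked, and used it for computations.

We study the viscous version of the congested model, for large data and all times. The equations are
\begin{subequations}\label{sys}
\begin{gather}
\pt h+\Div(hu)=0,\label{mass}\\
\pt(hu)+\Div(hu\otimes u)+gh\nabla(h+b)+h\nabla\pi-2\nu\Div(hD(u))+\beta h|u|u=0,\label{mom}\\
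0\le h\le H,\qquad \pi\ge0,\qquad (H-h)\pi=0,\label{con}\\
\dot q=\partial_pK,\qquad \dot p=-\partial_qK-Mg\,e_1+\io\pi\,\partial_qH\,dx,\label{body}
\end{gather}
\end{subequations}
on the torus $\Omega=\T^2$ of unit area. The unknowns are the depth $h$, the velocity $u$, the pressure $\pi$ on the hull, and the generalized coordinates $q$ and momenta $p$ of the body. The water has unit density, $b\in C^\infty(\Omega)$ is the bottom, and $D(u)$ is the symmetric part of $\nabla u$. The gravity $g$, viscosity $\nu$, friction coefficient $\beta$ and mass $M$ of the body are arbitrary positive constants.

The body has $k\ge1$ degrees of freedom $q=(q_1,q')\in\R\times\T^{k-1}$. Here $q_1$ is the height of its centre of mass and $q'$ collects the horizontal position and the angles. Its kinetic energy $K$ and the clearance $H$ between the hull and the bottom are
\begin{equation}\label{KH}
K(q,p)=\frac{p_1^2}{2M}+\frac12\mathbb A(q')p'\cdot p',\qquad H(q,x)=q_1+S(q',x),
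\end{equation}
where $\mathbb A$ is smooth, symmetric and positive definite, and $S\in C^\infty(\T^{k-1}\times\Omega)$. For an actual body, $\mathbb A$ and $S$ are determined by its geometry on the relevant attitudes and the wettable part of the hull, and are extended smoothly beyond them. We write $H$ for $H(q(t),x)$.

The nonlinear theory of floating bodies in shallow water has so far concerned regular solutions. Without viscosity, Iguchi and Lannes proved local well-posedness in one dimension \cite{IL1}, and in two dimensions for a fixed body with vertical walls \cite{IL2}. For a moving contact line in two dimensions they obtained local a priori estimates, with a fixed body and an irrotational subcritical flow \cite{IL3}. Bocchi \cite{Bo1,Bo2} treated axisymmetric bodies with vertical walls, and studied their return to equilibrium with the exterior flow linearized. The work closest to ours is that of Maity, San Mart\'in, Takahashi and Tucsnak \cite{MSTT}. They consider a viscous fluid in one dimension and a body with vertical walls that moves vertically, and obtain strong solutions locally in time, or globally near equilibrium. To our knowledge, no global existence theorem for large data is available when the contact line moves.

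Global weak solutions of constrained flows are known for constant viscosities, when the barrier is constant \cite{LM}, a given function of $x$ \cite{PZ}, or an unknown carried by the flow \cite{DMZ}. Viscosities that blow up at a constant barrier were treated in \cite{Pe}. In \eqref{sys} the viscosity degenerates on the dry set, the barrier may vanish, and the barrier is accelerated by the multiplier itself. Without the body, weak solutions of the degenerate system go back to Bresch and Desjardins \cite{BD}.

We prescribe $(h,hu,q,p)=(h_0,m_0,q_0,p_0)$ at $t=0$, and we assume only that
\begin{equation}\label{data}
\begin{gathered}
0\le h_0\le H(q_0,\cdot),\qquad \sqrt{h_0}\in H^1(\Omega),\qquad V:=\io h_0>0,\\
m_0=\sqrt{h_0}\,U_0,\qquad U_0\in L^2(\Omega),\qquad U_0=0\ \text{ on }\{h_0=0\}.
\end{gathered}
\end{equation}
The total energy is
\[
E=\io\Big(\frac12h|u|^2+\frac g2(h+b)^2\Big)+K(q,p)+Mgq_1,
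\]
and $E_0$ is its value on the data. We put $Q_T=(0,T)\times\Omega$ and $(\nabla u)_{ij}=\partial_ju_i$, and we take the divergence of a matrix by rows. The convolution of $f$ in $x$ with a standard mollifier of radius $r$ is denoted by $f^r$. Formally \eqref{con} gives $h\nabla\pi=\nabla(H\pi)-\pi\nabla H$, which leads to the following definition.

\begin{df}[Weak solution]\label{def}
We call $(h,u,\pi,q,p)$ a global weak solution of \eqref{sys} if $\pi$ is a nonnegative Radon measure on $[0,\infty)\times\Omega$ and the following hold for every $T>0$.
\begin{description}
\item{(i)} $h\in C([0,T];L^2)$, $\sqrt h\in L^\infty(0,T;H^1)$, $\sqrt hu\in L^\infty(0,T;L^2)$, $h|u|^3\in L^1(Q_T)$, $q\in W^{1,\infty}(0,T)$ and $p\in BV(0,T)$. There is $\mathbb G\in L^2(Q_T)$, which stands for $\sqrt h\nabla u$, such that
\begin{equation}\label{G}
\sqrt h\,\mathbb G=\nabla(hu)-2\sqrt hu\otimes\nabla\sqrt h .
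\end{equation}
Its symmetric part is denoted by $\mathbb D$.
\item{(ii)} Equation \eqref{mass} holds in distributions, $h(0)=h_0$, and for all $\phi\in C_c^\infty([0,\infty)\times\Omega;\R^2)$
\begin{multline}\label{wmom}
\io m_0\cdot\phi(0)+\iint\Big(hu\cdot\pt\phi+(hu\otimes u-2\nu\sqrt h\,\mathbb D):\nabla\phi+\frac g2h^2\Div\phi\Big)\\
+\int\Div(H\phi)\,d\pi=\iint\big(gh\nabla b+\beta h|u|u\big)\cdot\phi .
\end{multline}
\item{(iii)} $\dot q=\partial_pK$ a.e., $q(0)=q_0$, and for all $\chi\in C_c^1([0,\infty))$
\[
\chi(0)p_0+\int_0^\infty\big(\dot\chi\,p-\chi(\partial_qK+Mg\,e_1)\big)dt+\int\chi\,\partial_qH\,d\pi=0 .
\]
\item{(iv)} $0\le h\le H$, and the contact condition holds in the form
\begin{equation}\label{contact}
\lim_{r\to0}\int_{[0,T]\times\Omega}|H-h^r|\,d\pi=0 .
\end{equation}
\item{(v)} For all nonnegative $\chi\in C_c^1([0,\infty))$
\begin{equation}\label{energy}
-\int_0^\infty\dot\chi\,E\,dt+\iint\chi\big(2\nu|\mathbb D|^2+\beta h|u|^3\big)\le\chi(0)E_0 .
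\end{equation}
\end{description}
\end{df}

Condition \eqref{contact} says that $h$ has a trace with respect to $\pi$, equal to $H$. Impacts, including one at $t=0$, appear as atoms of $\pi$ in time. On $\{H=0\}$ the measure $\pi$ is the reaction of the bottom. Our main result is the following.

\begin{thm}\label{main}
For all data satisfying \eqref{data}, the system \eqref{sys}, \eqref{KH} has a global weak solution.
\end{thm}

The second result describes the long time behaviour over a flat bottom. Put $c_*=V+M$, which is the water level predicted by Archimedes' law. We assume that, for every $q$ with $\min_xH(q,x)=0$,
\begin{equation}\label{float}
\{x:H(q,x)=0\}\ \text{is finite},\qquad \io\min\{H(q,x),c_*\}\,dx<V<\io H(q,x)\,dx .
\end{equation}
The first inequality says that a grounded body would displace more than its own mass. The second says that the hull cannot cover all of the water.

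\begin{thm}\label{long}
Let $b=0$ and assume \eqref{float}. Every global weak solution satisfies, as $t\to\infty$,
\[
\int_t^{t+1}\!\!\io\Big(h|u|^2+|h-\min\{H,c_*\}|^2\Big)\to0,\qquad \io\big(c_*-H(q(t),x)\big)_+dx\to M,
\]
and $\liminf_{t\to\infty}\min_xH(q(t),x)>0$.

If $k=1$, let $q_*$ be the unique solution of $\io(c_*-H(q_*,x))_+dx=M$, and let $h_*=\min\{H(q_*,\cdot),c_*\}$. Then
\[
q(t)\to q_*,\qquad h(t)\to h_*\ \text{ in }L^2(\Omega),\qquad
\operatorname*{ess\,lim}_{t\to\infty}\Big(|p|^2+\io h|u|^2\Big)=0 .
\]
\end{thm}

\begin{rmk}
The viscous term is the one of \cite{BD}. We use $\beta>0$ for the compactness of the kinetic energy. Without a body, friction can be removed \cite{VY}; we do not prove this for \eqref{sys}. Vertical walls and overhangs are not covered by \eqref{KH}, and we make no claim of uniqueness.
\end{rmk}

We prove Theorem \ref{main} by penalization. For $\ep\in(0,1)$ and $\delta=e^{-1/\ep}$ we keep \eqref{mass} and \eqref{body}, and we replace \eqref{mom}, \eqref{con} by
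\begin{subequations}\label{app}
\begin{gather}
\pt(hu)+\Div(hu\otimes u)+h\nabla\mu-2\nu\Div(hD(u))+\beta h|u|u=0,\label{appmom}\\
\mu=g(h+b)+\pi+\Psi'(h)+\ep\Delta^2h,\qquad \pi=\frac{(h-H)_+}{\ep},\label{mu}
\end{gather}
\end{subequations}
where $\Psi(s)=\ep(s-\log s)+\delta s^{-3}\ge0$. Compactness has to come from the Bresch--Desjardins entropy. The pressure of a flat barrier has a good sign in that estimate, but a curved hull leaves the source term $\nu\io\pi\Delta H$, which is as singular as $\pi$. The key observation is that the vertical equation of the body reads
\begin{equation}\label{newton}
\io\pi\,dx=\dot p_1+Mg .
\end{equation}
The source is therefore bounded by a constant plus a time derivative. It is absorbed by subtracting a multiple of the vertical momentum of the body from the entropy. No lower bound on $H$ and no information on the contact set are needed.

Several tools are borrowed. The two-velocity form of the entropy is from \cite{BDZ}, and a Galerkin scheme for the effective velocity was used by J\"ungel \cite{Ju}. Cold pressure and high order capillarity are the regularizations of \cite{BD2}. The compactness argument for $\sqrt hu$ follows \cite{MV}, and \eqref{G} is the formulation of \cite{LV}. Recovering an exclusion relation by an inverse divergence test function and mollification is the technique of \cite{LM,PZ,DMZ}.

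Section \ref{S2} solves the penalized system and derives bounds independent of $\ep$. In Section \ref{S3} we let $\ep\to0$ in the equations. Section \ref{S4} establishes \eqref{contact}, which completes the proof of Theorem \ref{main}. Theorem \ref{long} is proved in Section \ref{S5}.

\section{Existence for the penalized system}\label{S2}

\subsection{The approximate problem}

We first smooth the data. For $\tau>0$ let $a=(\sqrt{h_0})^\tau+\tau$, where the superscript denotes mollification. Jensen's inequality gives $a^2\le H(q_0,\cdot)+C_1\tau$. We take
\[
h_{0,\ep}=a^2,\qquad u_{0,\ep}=U_0^\tau/a,\qquad q_{0,\ep}=q_0+C_1\tau e_1,\qquad p_{0,\ep}=p_0,
\]
so that $\pi$ vanishes initially. Define
\begin{gather*}
F=\io\Big(\frac g2(h+b)^2+\frac\ep2\pi^2+\Psi(h)+\frac\ep2|\Delta h|^2\Big),\\
E_\ep=\frac12\io h|u|^2+F+K+Mgq_1 .
\end{gather*}
We let $\tau=\tau(\ep)\to0$ so slowly that $\io(\Psi(h_{0,\ep})+\ep|\Delta h_{0,\ep}|^2)\to0$. Then $\sqrt{h_{0,\ep}}\to\sqrt{h_0}$ in $H^1$, $\sqrt{h_{0,\ep}}\,u_{0,\ep}\to U_0$ in $L^2$, and $E_\ep(0)\to E_0$.

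\begin{prop}\label{Pep}
For small $\ep$, the system \eqref{mass}, \eqref{body}, \eqref{app} with these data has a global solution such that, for all $T$,
\begin{gather*}
h,\,1/h\in L^\infty(Q_T),\qquad h\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\\
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad q,p\in C^1([0,T]),
\end{gather*}
and \eqref{appmom} holds in $L^2(0,T;H^{-2})$. It satisfies \eqref{energy} with $E_\ep$, $E_\ep(0)$ and $\sqrt hD(u)$ in place of $E$, $E_0$ and $\mathbb D$. With $C_T$ independent of $\ep$,
\begin{gather}
\sup_{[0,T]}\Big(\|\sqrt hu\|_{2}+\|\sqrt h\|_{H^1}+|q_1|+|p|+F\Big)\le C_T,\label{B1}\\
\iint_{Q_T}\Big(h|\nabla u|^2+h|u|^3+\pi+(1+\Psi''(h))|\nabla h|^2+\ep|\nabla\pi|^2+\ep|\nabla\Delta h|^2\Big)\le C_T.\label{B2}
\end{gather}
\end{prop}

The rest of this section proves the proposition. Introduce
\[
z=\nu\nabla\log h,\qquad v=u+z .
\]
Equation \eqref{mass} becomes
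\begin{equation}\label{par}
\pt h+\Div(hv)=\nu\Delta h .
\end{equation}
Taking the gradient of \eqref{mass} gives
\begin{equation}\label{zeq}
\pt(hz)+\Div(hz\otimes u)+\nu\Div(h\nabla u^T)=0 .
\end{equation}
Equivalently, for every vector field $w$,
\begin{equation}\label{Z}
\io h\big(\pt z+(u\cdot\nabla)z\big)\cdot w=\nu\io h\nabla u^T:\nabla w .
\end{equation}
Adding \eqref{zeq} to \eqref{appmom} we get $\pt(hv)=R$, where
\begin{equation}\label{R}
\langle R,\phi\rangle=\io\Big((hv\otimes u-\nu h\nabla u):\nabla\phi+\mu\Div(h\phi)-\beta h|u|u\cdot\phi\Big).
\end{equation}
The contribution of $\ep\Delta^2h$ is understood as $-\ep\io\nabla\Delta h\cdot\nabla\Div(h\phi)$.

Let $X_N$ be the space of vector fields whose components are trigonometric polynomials of degree at most $N$. We look for $v(t)\in X_N$ and $h,q,p$ solving \eqref{par}, \eqref{body} and
\begin{equation}\label{gal}
\Dt\io hv\cdot\phi=\langle R,\phi\rangle\qquad\text{for all }\phi\in X_N,
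\end{equation}
where $u=v-z$ and $v(0)$ is the projection of $u_{0,\ep}+\nu\nabla\log h_{0,\ep}$ on $X_N$.

Given $v\in C([0,T];X_N)$, the linear equation \eqref{par} has a unique solution. It is smooth in $x$, and the maximum principle gives $h\ge\min h_{0,\ep}\exp(-\int_0^t\|\Div v\|_\infty)$. For each $j$, the map $v\mapsto h\in C([0,T];C^j)$ is bounded and Lipschitz on bounded sets. The matrix of the form $\io h\,\phi\cdot\phi'$ on $X_N$ is thus invertible, and all nonlinearities in \eqref{gal} and \eqref{body} are Lipschitz on bounded sets. The contraction principle, applied to the time integrated equations, gives a local solution. It continues as long as $(v,q_1,p)$ is bounded. Since \eqref{par} is solved exactly, \eqref{mass} and \eqref{Z} hold for it.

\subsection{Uniform estimates}

We take $N$ so large that $\io h_{0,\ep}|v(0)|^2$ is bounded independently of $\ep$ and $N$. Define
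\begin{equation}\label{cB}
\cB=\frac12\io h\big(|v|^2+|z|^2\big)+F+K+Mgq_1=E_\ep+\io hv\cdot z .
\end{equation}
By \eqref{body}, the work of the pressure on the body cancels the variation of $F$ due to $q$:
\[
\Dt\big(F+K+Mgq_1\big)=\io\mu\,\pt h .
\]
Take $\phi=v$ in \eqref{gal} and $w=z$ in \eqref{Z}, and add. Since $\nabla z$ is symmetric, $\Div(hv)=\nu\Delta h-\pt h$ and $hz=\nu\nabla h$, we obtain
\begin{equation}\label{BD}
\Dt\cB+\nu\io h|\nabla u|^2+\beta\io h|u|^3+\nu J=0,
\end{equation}
where $J=\io\nabla h\cdot(\nabla\mu+\beta|u|u)$. For the penalty we have
\[
\io\nabla h\cdot\nabla\pi=\io\nabla(h-H)\cdot\nabla\pi+\io\nabla H\cdot\nabla\pi=\ep\io|\nabla\pi|^2-\io\pi\Delta H .
\]
Therefore
\begin{equation}\label{J}
\begin{gathered}
J=J_0-\io\big(gh\Delta b+\pi\Delta H\big)+\beta\io|u|u\cdot\nabla h,\\
J_0=\io\Big((g+\Psi''(h))|\nabla h|^2+\ep|\nabla\pi|^2+\ep|\nabla\Delta h|^2\Big)\ge0 .
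\end{gathered}
\end{equation}
The term with $\Delta b$ is bounded because $\io h$ is conserved. For the friction,
\[
\nu\beta\Big|\io|u|u\cdot\nabla h\Big|=\nu\beta\Big|\io h\Div(|u|u)\Big|\le\frac\nu2\io h|\nabla u|^2+C\io h|u|^2 .
\]
Let $\Lambda=\max|\Delta_xS|$. By \eqref{KH} the first component of the second equation in \eqref{body} is \eqref{newton}. As $\pi\ge0$,
\[
\io\pi\Delta H\le\Lambda(\dot p_1+Mg).
\]
Thus $Y=\cB-\nu\Lambda p_1+C_0$ satisfies
\begin{equation}\label{Y}
\dot Y+\frac\nu2\io h|\nabla u|^2+\beta\io h|u|^3+\nu J_0\le C+C\io h|u|^2 .
\end{equation}

It remains to see that $Y$ is coercive. Since $h>0$ and $\ep<1$,
\[
F\ge\frac\ep2\io\pi^2\ge\frac12\big(-q_1-\max|S|\big)_+^2,
\]
so $\frac12F+Mgq_1\ge Mg|q_1|-C$. Also $\frac12K-\nu\Lambda p_1\ge-C$. For a suitable $C_0$ independent of $\ep$ and $N$, it follows that
\[
Y\ge1+\frac12\io h\big(|v|^2+|z|^2\big)+\frac12(F+K)+Mg|q_1| .
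\]
The right-hand side of \eqref{Y} is at most $CY$. Gronwall's lemma and $h|z|^2=4\nu^2|\nabla\sqrt h|^2$ give \eqref{B1} and \eqref{B2}, where the bound on $\iint\pi$ comes from integrating \eqref{newton}.

For fixed $\ep$, the bound on $F$ controls $h$ in $H^2\subset C^{3/4}$, and it controls $\io h^{-3}$. Hence
\[
\int_{|x|<1/2}\big(\min h+C|x|^{3/4}\big)^{-3}dx\le C .
\]
Since $|x|^{-9/4}$ is not integrable near the origin, we get
\begin{equation}\label{pos}
0<c(\ep,T)\le h\le C(\ep,T)\quad\text{in }Q_T .
\end{equation}
In particular $v$ is bounded in $L^2$, so the Galerkin solution is global.

\subsection{The limit $N\to\infty$}

Here $\ep$ is fixed. By \eqref{B1}, \eqref{B2} and \eqref{pos}, the following are bounded:
\begin{itemize}
\item $h_N$ and $\log h_N$ in $L^\infty H^2\cap L^2H^3$;
\item $u_N$, $v_N$ and $z_N$ in $L^\infty L^2\cap L^2H^1\subset L^4(Q_T)$;
\item consequently, $\pt h_N$ and $\pt\log h_N$ in $L^2(Q_T)$, and $R_N$ in $L^2H^{-2}$.
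\end{itemize}
For the last bound we use that $H^2$ is an algebra.

By the Aubin--Lions--Simon lemma \cite{Si}, along a subsequence $h_N\to h$ uniformly and in $L^2H^2$. Then $z_N\to z$ in $L^2H^1$. By the Arzel\`a--Ascoli theorem and \eqref{body}, $(q_N,p_N)$ converges in $C^1$, and $\pi_N$ converges uniformly.

By \eqref{gal} each Fourier coefficient of $h_Nv_N$ is equicontinuous in time for large $N$. So $h_Nv_N\to hv$ in $C_w([0,T];L^2)$, and hence in $C([0,T];H^{-1})$. Since $v_N\rightharpoonup v$ in $L^2H^1$, we get $\iint h_N|v_N|^2\to\iint h|v|^2$. It follows that $v_N\to v$ and $u_N\to u$ in $L^s(Q_T)$ for all $s<4$.

These convergences give \eqref{mass}, \eqref{body} and $\pt(hv)=R$ in the limit. Subtracting \eqref{zeq} gives \eqref{appmom}. The bounds \eqref{B1}, \eqref{B2} persist by lower semicontinuity, and a diagonal argument covers all $T$.

\subsection{The energy inequality}

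The velocity $u$ was not an admissible test function in \eqref{gal}. We recover the energy as the difference in \eqref{cB}.

We have $\cB_N\to\cB$ in $L^1(0,T)$. The term $J_0$ is weakly lower semicontinuous and the other terms in \eqref{J} converge. Thus \eqref{BD} gives, for nonnegative $\chi\in C_c^1([0,\infty))$,
\begin{equation}\label{BDlim}
-\int\dot\chi\,\cB+\int\chi\Big(\nu\io h|\nabla u|^2+\beta\io h|u|^3+\nu J\Big)\le\chi(0)\cB(0).
\end{equation}

We shall use the following product rule, which is proved by truncating Fourier series. Let $f\in L^2H^1\cap C_wL^2$ with $\pt f\in L^2H^{-2}$, and let $\phi\in L^2H^2\cap CL^2$ with $\pt\phi\in L^2H^{-1}$. Then $\io f\cdot\phi$ is absolutely continuous and
\begin{equation}\label{prod}
\Dt\io f\cdot\phi=\langle\pt f,\phi\rangle+\langle\pt\phi,f\rangle .
\end{equation}
It applies to $f=hv$ and $\phi=z$. From \eqref{R} and \eqref{J},
\[
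\langle R,z\rangle=\io h\,(u\cdot\nabla)z\cdot v-\nu\io h\nabla u:\nabla z-\nu J .
\]
Next, $\pt z=-\nabla(u\cdot z+\nu\Div u)$, and for a.e.\ $t$
\[
\langle\pt z,hv\rangle=\io(u\cdot z+\nu\Div u)\Div(hv)=\nu\io h\nabla u^T:\nabla v-\io h\,(u\cdot\nabla)z\cdot v .
\]
The last equality is an integration by parts for smooth fields, and it extends by density to $u,v\in H^1$ and positive $h\in H^3$. Adding the two formulas,
\[
\Dt\io hv\cdot z=\nu\io h\nabla u^T:\nabla u-\nu J .
\]
We test this identity with $\chi$ and subtract it from \eqref{BDlim}. The terms $\nu J$ cancel. Since $|\nabla u|^2+\nabla u^T:\nabla u=2|D(u)|^2$, the energy inequality for $E_\ep$ follows. Proposition \ref{Pep} is proved. $\Box$

\section{The limit $\ep\to0$}\label{S3}

We now write $(h_\ep,u_\ep,\pi_\ep,q_\ep,p_\ep)$ for these solutions, and we put $H_\ep=H(q_\ep(t),x)$, $m_\ep=h_\ep u_\ep$ and $U_\ep=\sqrt{h_\ep}u_\ep$. By \eqref{B1}, $h_\ep$ is bounded in $L^\infty L^s$ for all $s<\infty$, and in $L^\infty W^{1,3/2}$.

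On $\{\pi_\ep>0\}$ we have $h_\ep=H_\ep+\ep\pi_\ep$. Hence \eqref{appmom} says that, for $\phi\in H^2$,
\begin{multline}\label{epmom}
\langle\pt m_\ep,\phi\rangle=\io\Big(\big(U_\ep\otimes U_\ep-2\nu h_\ep D(u_\ep)\big):\nabla\phi+\frac g2h_\ep^2\Div\phi-\big(gh_\ep\nabla b+\beta|U_\ep|U_\ep\big)\cdot\phi\Big)\\
+\io\pi_\ep\Div(H_\ep\phi)+\io\sigma_\ep\Div\phi-\ep\io\nabla\Delta h_\ep\cdot\nabla\Div(h_\ep\phi),
\end{multline}
where
\[
\sigma_\ep=\frac\ep2\pi_\ep^2+\ep\log h_\ep-4\delta h_\ep^{-3}.
\]

\subsection{The artificial terms}

\begin{lemma}\label{art}
The functions $\ep\pi_\ep^2$, $\ep|\Delta h_\ep|^2$, $\ep\log h_\ep$ and $\delta h_\ep^{-3}$ tend to zero in $L^1(Q_T)$. Moreover,
\begin{equation}\label{cap}
\ep\int_0^T\|\nabla\Delta h_\ep\|_2\|h_\ep\|_{H^2}\,dt\le C\ep^{1/4}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $f=\ep\pi_\ep$. By \eqref{B1} and \eqref{B2},
\[
\|f\|_{L^1L^1}\le C\ep,\qquad\|f\|_{L^\infty L^2}+\|f\|_{L^2H^1}\le C\ep^{1/2},
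\]
and so $\|f\|_{L^2L^1}\le C\ep^{3/4}$. Nash's inequality $\|f\|_2^2\le C\|f\|_1\|f\|_{H^1}$ gives
\[
\ep\iint\pi_\ep^2=\frac1\ep\iint f^2\le C\ep^{1/4}.
\]

Next, $\|h_\ep\|_{L^2H^1}\le C$ and $\|h_\ep\|_{L^2H^3}\le C\ep^{-1/2}$. By interpolation $\|h_\ep\|_{L^2H^2}\le C\ep^{-1/4}$. This proves \eqref{cap} and the claim for $\ep|\Delta h_\ep|^2$.

Let $\ell=(\log(V/(2h_\ep)))_+$. Since $\io h_\ep\to V$ and $\|h_\ep(t)\|_2\le C$, the set where $\ell(t)=0$ has measure bounded below, uniformly in $t$ and small $\ep$. Poincar\'e's inequality, $\Psi''(s)\ge\ep s^{-2}$ and \eqref{B2} give $\iint\ell^2\le C/\ep$. As $|\log h_\ep|\le\ell+h_\ep+C$, we obtain $\ep\log h_\ep\to0$ in $L^1$.

On $A=\{h_\ep<\delta^{1/4}\}\subset Q_T$ we have $\ell\ge\frac1{4\ep}-C$, so $|A|\le C\ep$. The function $y=\sqrt\delta\,h_\ep^{-3/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^4(Q_T)$ by \eqref{B1} and \eqref{B2}. Hence
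\[
\iint\delta h_\ep^{-3}\le T\delta^{1/4}+\|y\|_{L^4}^2|A|^{1/2}\to0 .\qquad\Box
\]

\subsection{Compactness}

All convergences below hold along a subsequence, for every $T$. Since $\pt h_\ep$ is bounded in $L^\infty W^{-1,3/2}$, the results of \cite{Si} and interpolation give
\begin{equation}\label{hconv}
h_\ep\to h\ \text{ in }C([0,T];L^s)\ \text{ for all }s<\infty,\qquad\sqrt{h_\ep}\overset*\rightharpoonup\sqrt h\ \text{ in }L^\infty H^1 .
\end{equation}
By \eqref{body}, \eqref{B1} and \eqref{B2}, $q_\ep$ is uniformly Lipschitz and $p_\ep$ is bounded in $W^{1,1}(0,T)$. So $q_\ep\to q$ uniformly, and $p_\ep\to p\in BV$ boundedly and a.e. The functions $H_\ep$ and $\partial_qH(q_\ep,x)$ converge uniformly, together with their $x$-derivatives. Moreover $\pi_\ep\overset*\rightharpoonup\pi\ge0$ as Radon measures on $[0,\infty)\times\Omega$. From $\|(h_\ep-H_\ep)_+\|_{L^\infty L^2}\le C\ep^{1/2}$ we get $0\le h\le H$ at all times.

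The identity
\begin{equation}\label{gradm}
\nabla m_\ep=\sqrt{h_\ep}\,\big(\sqrt{h_\ep}\nabla u_\ep\big)+2U_\ep\otimes\nabla\sqrt{h_\ep}
\end{equation}
bounds $m_\ep$ in $L^2W^{1,1}$. By \eqref{epmom} and Lemma \ref{art}, $\pt m_\ep$ is bounded in $L^1H^{-3}$. A family with these two bounds is relatively compact in $L^2L^1$ \cite[Corollary 4]{Si}. We may therefore assume that $m_\ep\to m$ and $h_\ep\to h$ a.e.

Set $u=m/h$ on $\{h>0\}$ and $u=0$ elsewhere. Since $h_\ep^{1/3}u_\ep$ is bounded in $L^3(Q_T)$, both $U_\ep$ and $m_\ep$ are bounded in $L^{5/2}(Q_T)$. On $\{h>0\}$ we have $U_\ep\to\sqrt hu$ a.e. On the dry set,
\[
\|U_\ep\|_{L^2(\{h=0\})}\le\|h_\ep\|_{L^1(\{h=0\})}^{1/6}\,\|h_\ep^{1/3}u_\ep\|_{L^3}\to0 .
\]
Consequently
\begin{equation}\label{uconv}
U_\ep\to\sqrt hu,\qquad m_\ep\to m=hu\qquad\text{in }L^2(Q_T).
\end{equation}

Let $\mathbb G$ be the weak limit of $\sqrt{h_\ep}\nabla u_\ep$ in $L^2(Q_T)$. Each product in \eqref{gradm} has one factor that converges strongly in $L^2$ and one that converges weakly, so \eqref{G} holds. By \eqref{hconv}, \eqref{uconv} and Lemma \ref{art} we can pass to the limit in \eqref{mass}, \eqref{epmom} and \eqref{body}. The same facts give $E_\ep\to E$ in $L^1(0,T)$. Weak lower semicontinuity and Fatou's lemma then yield \eqref{energy}. Only \eqref{contact} remains to be proved.

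\section{Recovery of the contact condition}\label{S4}

Neither $h_\ep$ nor $\pi_\ep$ converges strongly enough to pass to the limit in their product, so we use the momentum equation. We first note that $0\le h^r\le H+Cr$. It follows that $|H-h^r|\le H+Cr$ and $|H-h^r|\le H-h^r+2Cr$, whence
\begin{equation}\label{elem}
|H-h^r|^2\le H(H-h^r)+Cr .
\end{equation}

It suffices to prove \eqref{contact} for those $T$ with $\pi(\{T\}\times\Omega)=0$. For fixed $r$ let
\[
\phi=\nabla\Delta^{-1}(h_\ep-h_\ep^r),\qquad\text{so that}\qquad\pt\phi=-\nabla\Delta^{-1}\Div(m_\ep-m_\ep^r).
\]
Here $\Delta^{-1}$ acts on the mean free part of its argument. By \eqref{prod}, $\phi$ is admissible in \eqref{epmom}. Since $\|h_\ep-h_\ep^r\|_1\le Cr$ and $\|h_\ep\|_{11}\le C$, interpolation and elliptic regularity give, uniformly in $t$ and $\ep$,
\begin{equation}\label{phi}
\|\phi\|_\infty+\|\nabla\phi\|_6\le C\|h_\ep-h_\ep^r\|_6\le Cr^{1/12}.
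\end{equation}
Also $\|\nabla^2\phi\|_3\le C\|\nabla h_\ep\|_3\le C\|h_\ep\|_{H^2}$, and so $\|h_\ep\phi\|_{H^2}\le C\|h_\ep\|_{H^2}$.

We integrate \eqref{epmom} over $[0,T]$. The capillary term is $O(\ep^{1/4})$ by \eqref{cap}. The term $\iint m_\ep\cdot\pt\phi$ is at most $C\|m_\ep-m_\ep^r\|_{L^2(Q_T)}$ in absolute value. The functions $|U_\ep|^2$, $h_\ep D(u_\ep)$ and $h_\ep^2$ are bounded in $L^1L^{6/5}$, while $\pi_\ep\nabla H_\ep$ is bounded in $L^1(Q_T)$ and $m_\ep(0)$, $m_\ep(T)$ are bounded in $L^1(\Omega)$. By \eqref{phi},
\begin{equation}\label{flux}
\iint_{Q_T}(H_\ep\pi_\ep+\sigma_\ep)(h_\ep-h_\ep^r)\le C\big(r^{1/12}+\|m_\ep-m_\ep^r\|_{L^2(Q_T)}+\ep^{1/4}\big).
\end{equation}

Now let $\ep\to0$ with $r$ fixed. By \eqref{hconv}, $h_\ep^r\to h^r$ uniformly, so $\sigma_\ep h_\ep^r\to0$ in $L^1$. Furthermore,
\[
\sigma_\ep h_\ep\ge-\ep-4\delta(1+h_\ep^{-3}),\qquad H_\ep\pi_\ep h_\ep=H_\ep^2\pi_\ep+\ep H_\ep\pi_\ep^2 .
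\]
Using Lemma \ref{art} and \eqref{uconv} in \eqref{flux}, we obtain
\[
\int_{[0,T]\times\Omega}H(H-h^r)\,d\pi\le C\big(r^{1/12}+\|m-m^r\|_{L^2(Q_T)}\big).
\]
The right-hand side vanishes as $r\to0$. By \eqref{elem}, $h^r\to H$ in $L^2(\pi)$ on $[0,T]\times\Omega$, which implies \eqref{contact}. Theorem \ref{main} is proved. $\Box$

\section{Return to equilibrium}\label{S5}

We prove Theorem \ref{long} by identifying the limits of time translates, as was done for barotropic flows in \cite{FP}.

\subsection{Hydrostatic states}

\begin{lemma}\label{hyd}
Let $H\ge0$ be smooth on $\Omega$ with finitely many zeros, and let $O=\{H>0\}$. Let $0\le h\le H$ with $0<\io h<\io H$, and let $\alpha\ge0$. Suppose that a finite measure $\varpi\ge0$ on $\Omega$ satisfies
\[
\nabla\Big(H\varpi+\frac\alpha2h^2\Big)=\varpi\nabla H,\qquad\liminf_{r\to0}\io|H-h^r|\,d\varpi=0 .
\]
Put $c=\|h\|_\infty$. Then $\varpi=\alpha(c-h)\,dx$ on $O$. If $\alpha>0$, then also $h=\min\{H,c\}$.
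\end{lemma}

\noindent{\it Proof.} The gradient of $\Phi=H\varpi+\frac\alpha2h^2$ is a measure, so $\Phi\in BV\subset L^2$. Thus $\varpi\in L^2_{loc}(O)$, and the equation gives $\Phi\in H^1_{loc}(O)\subset L^4_{loc}(O)$. Repeating this argument, $\Phi\in W^{1,4}_{loc}(O)\subset L^\infty_{loc}(O)$, and then $\Phi$ is locally Lipschitz in $O$. By Fatou's lemma, $(H-h)\varpi=0$ a.e.\ in $O$. Note that $O$ is connected.

If $\alpha=0$, then $H\nabla\varpi=0$, so $\varpi$ is constant in $O$. The constant is zero because $h<H$ on a set of positive measure.

If $\alpha>0$, put $\xi=h+\varpi/\alpha$ in $O$. Then $h=\min\{\xi,H\}$, $\varpi=\alpha(\xi-H)_+$ and
\[
\Phi=\alpha\Gamma(\xi,H),\qquad\Gamma(\xi,H)=\int_0^\xi\min\{s,H\}\,ds .
\]
For $H>0$ the function $\Gamma$ is strictly increasing in $\xi\ge0$. It is $C^1$, with $\partial_\xi\Gamma=\min\{\xi,H\}$ and $\partial_H\Gamma=(\xi-H)_+$. Hence $\xi$ has a representative that is continuous in $O$ and locally Lipschitz in $\{\xi>0\}$. In the latter set
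\[
\varpi\nabla H=\nabla\Phi=\alpha h\nabla\xi+\varpi\nabla H,
\]
so $\nabla\xi=0$ there. Every positive level set of $\xi$ is thus open and closed in $O$. As $h\not\equiv0$, $\xi$ is a positive constant. It equals $\|h\|_\infty$ because $h\not\equiv H$. $\Box$

\subsection{Convergence of the time translates}

Consider any global weak solution with $b=0$. By \eqref{energy}, $E$ agrees a.e.\ with a nonincreasing function bounded by $E_0$. Since $H\ge0$, $q_1$ is bounded below. Therefore $q_1$, $p$, $H$ and $h$ are bounded on $[0,\infty)$, and the total dissipation is finite. Definition \ref{def}(iii) gives $\pi([t,t+1]\times\Omega)\le C$ for all $t$.

Let $t_n\to\infty$, and let the index $n$ denote translation in time by $t_n$. On bounded time intervals,
\begin{equation}\label{rest}
\sqrt{h_n}u_n\to0\ \text{ in }L^3,\qquad h_nu_n\to0\ \text{ and }\ \mathbb D_n\to0\ \text{ in }L^2 .
\end{equation}
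Along a subsequence, $q_n\to q_\infty$ locally uniformly on $\R$, $p_n\to p_\infty$ boundedly and a.e., and $\pi_n\overset*\rightharpoonup\pi_\infty$. Put $H_\infty=H(q_\infty(t),x)$. By \eqref{mass} and \eqref{rest}, $h_n(t)\rightharpoonup h_\infty$ in $L^2(\Omega)$, locally uniformly in $t$. The limit does not depend on $t$, has integral $V$, and satisfies $0\le h_\infty\le H_\infty(t)$ for all $t$. Let $\overline{h^2}$ and $\overline{h^3}$ be the weak-$*$ limits of $h_n^2$ and $h_n^3$.

Fix a nonnegative $\chi\in C_c^\infty(\R)$, and test the translate of \eqref{wmom} with
\[
\phi=\chi\nabla\Delta^{-1}(h_n^s-h_n^r),\qquad 0<s<r .
\]
This field is Lipschitz in time with values in smooth functions of $x$, so it is admissible after mollification in time. Since $\nabla\Delta^{-1}h_n$ is bounded in $W^{1,4}\subset C^{1/2}$, we have $|\phi|\le Cr^{1/2}$ and $\|\nabla\phi\|_4\le C$. Moreover $\|\pt\phi\|_2\le C(1+\|h_nu_n\|_2)$. By \eqref{rest}, all terms containing $u_n$ or $\mathbb D_n$ vanish as $n\to\infty$, uniformly in $s$ and $r$.

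We let first $s\to0$, using \eqref{contact}, and then $n\to\infty$, using that $h_n^r\to h_\infty^r$ locally uniformly. This gives
\[
\int\chi H_\infty(H_\infty-h_\infty^r)\,d\pi_\infty+\frac g2\iint\chi\big(\overline{h^3}-\overline{h^2}\,h_\infty^r\big)\le Cr^{1/2}.
\]
The function $\overline{h^3}-\overline{h^2}h_\infty$ is the weak limit of $(h_n^2-h_\infty^2)(h_n-h_\infty)\ge|h_n-h_\infty|^3$. Letting $r\to0$ and using \eqref{elem}, we conclude that
\begin{equation}\label{strong}
h_n\to h_\infty\ \text{ in }L^3_{loc}(\R\times\Omega),\qquad h_\infty^r\to H_\infty\ \text{ in }L^1_{loc}(\pi_\infty).
\end{equation}
The momentum equation now passes to the limit, and gives
\[
\nabla\Big(H_\infty\pi_\infty+\frac g2h_\infty^2\Big)=\pi_\infty\nabla H_\infty\quad\text{in }\mathcal D'(\R\times\Omega).
\]

\subsection{Identification of the limit}

Let $\lambda$ be the sum of $dt$ and the time marginal of $\pi_\infty$. Write $\pi_\infty=\varpi_t\otimes\lambda(dt)$ and $dt=a(t)\lambda(dt)$. By \eqref{float}, $H_\infty(t)$ has finitely many zeros and $\io H_\infty(t)>V$ for each $t$. If $\min H_\infty(t)>0$, the latter is seen by lowering the body until it touches the bottom.

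Testing the last equation with a countable dense family of functions of $x$, and extracting a subsequence of $r\to0$ in \eqref{strong}, we see that Lemma \ref{hyd} applies for $\lambda$-a.e.\ $t$, with $\alpha=ga(t)$. We have $a(t)>0$ for Lebesgue a.e.\ $t$, and $H_\infty$ is continuous. With $c=\|h_\infty\|_\infty$ we obtain
\[
h_\infty=\min\{H_\infty(t),c\}\ \text{ for all }t,\qquad\pi_\infty=g(c-h_\infty)\,dx\,dt\ \text{ on }\{H_\infty>0\}.
\]
The limit of the vertical equation of the body is therefore
\[
\dot p_{\infty,1}=g(c-V)-Mg+\varrho=g(c-c_*)+\varrho,
\]
where $\varrho\ge0$ is the time marginal of the restriction of $\pi_\infty$ to $\{H_\infty=0\}$.

Since $p_\infty$ is bounded on $\R$, we must have $c\le c_*$. If $H_\infty(t)$ had a zero for some $t$, then \eqref{float} would give
\[
V=\io\min\{H_\infty(t),c\}\le\io\min\{H_\infty(t),c_*\}<V,
\]
which is impossible. Thus $H_\infty>0$ and $\varrho=0$, and the boundedness of $p_\infty$ forces $c=c_*$. In particular, for all $t$,
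\[
h_\infty=\min\{H_\infty(t),c_*\},\qquad\io(c_*-H_\infty(t))_+=c_*-V=M .
\]
The sequence $t_n$ was arbitrary. Together with \eqref{rest} and \eqref{strong}, this proves the first part of Theorem \ref{long}.

Finally, let $k=1$. The function $q\mapsto\io(c_*-q-S)_+$ is continuous, takes every positive value, and is strictly decreasing where it is positive. So $q_*$ is well defined, $q_\infty\equiv q_*$, $h_\infty=h_*$ and $p_\infty=M\dot q_\infty=0$. Hence $q(t)\to q_*$ and $h(t)\rightharpoonup h_*$ in $L^2$ as $t\to\infty$, and
\[
\int_t^{t+1}E\ \longrightarrow\ E_*:=\frac g2\io h_*^2+Mgq_* .
\]
As $E$ is essentially nonincreasing, its essential limit is $E_*$. On the other hand,
\[
E(t)-E_*=\frac12\io h|u|^2+\frac{p^2}{2M}+\frac g2\|h(t)-h_*\|_2^2+o(1).
\]
The three nonnegative terms on the right therefore have essential limit zero. The third is continuous in time, so it converges to zero. Theorem \ref{long} is proved. $\Box$

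\end{document}
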